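\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{Tidal imprint of Higgs-portal fermionic dark matter on neutron stars
for an arbitrary nucleonic equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heavy Higgs-portal dark matter (DM) at fixed Fermi momentum $k_F$ has been
found numerically to lower the tidal deformability $\Lambda$ of neutron stars
for a few nucleonic functionals. We prove this in full general relativity for
every barotropic equation of state (EoS), phase transitions included, and we
bound the size of the effect. The only condition on the DM-admixed star is a
local compactness limit, met by every star without a circular light orbit. The
proof rests on a comparison theorem: at fixed mass, raising the energy density
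$\epsilon(P)$ at pressures reached in the star strictly lowers $\Lambda$. A
uniform dark energy density $D$ raises the mean density of the star by at least
$D$. For causal matter it also gives $\Lambda_\chi(M)\le\Lambda_N(aM)$, where
$\Lambda_N$ is the DM-free curve, $a^2=1+D/(\epsilon_c-P_c)$, and $\epsilon_c$,
$P_c$ are the central values of the DM-free star. Both bounds are sharp, and
both have versions for a DM-free crust. At $k_F=0.06$~GeV, every nucleonic EoS
with $R_{1.4}\le12.5$~km yields $\Lambda_{1.4}\le300$, or $\Lambda_{1.4}\le314$
with a thin DM-free crust. These values lie below the reported $2\sigma$ floor
of the nucleonic posterior, $\Lambda_{1.4}\sim320$. Finally, we give a
necessary and sufficient test, involving only two stellar models, for the DM
imprint to be separable from an entire band of nucleonic EoSs.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

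The tidal deformability $\Lambda$ of a neutron star (NS) is measured in binary
inspirals and responds to everything that gravitates inside the star. It is
therefore sensitive to trapped dark matter (DM). A much used model takes the DM
to be a heavy fermion coupled to nucleons by Higgs exchange, with a Fermi
momentum $k_F$ that is constant in the stellar core~\cite{PL,DMN}.

Molla, Kalam and Malik~\cite{MKM} compared this model with a Bayesian nucleonic
posterior. For three density-dependent mean-field functionals they found that
$\Lambda_{1.4}$ falls with $k_F$ and ends about $8\sigma$ below the posterior
mean at $k_F=0.06$~GeV. They described the falling radius and maximum mass by
nearly universal fits. Later work scanned $k_F$ finely, again for three
functionals~\cite{MAK}. A variant with a fixed DM number fraction has been
studied for three other equations of state (EoSs)~\cite{Issifu}. In all these
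studies, independence of the nucleonic EoS is inferred from a few examples.

A general argument is not immediate. Pressure gravitates, $\Lambda$ depends on
the whole density profile, and the tidal equation contains the derivative
$d\epsilon/dP$, which an inequality between two EoSs does not control. The
closest general results concern extremal EoSs. Rhoades and Ruffini~\cite{RR}
bounded the mass using maximally stiff causal matter. Van Oeveren and
Friedman~\cite{VOF} used the same matter to bound $\Lambda$, on physical and
numerical grounds. A recent letter~\cite{Causal} sets out to establish that
this prescription extremizes the mass, radius and tidal deformability. We have
not examined its proof, and we claim no priority for that extremal property or
for the qualitative rule that softer matter is less deformable. Other recent
bounds concern radius differences~\cite{KM} and dynamical Love
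numbers~\cite{MS}.

This work has two aims. The first is to prove a comparison theorem for any two
ordered EoSs, and for stellar profiles of unequal mass. The second, which is
our main contribution, is to derive from it quantitative bounds on the DM
imprint that hold for every nucleonic EoS. They replace the fits and the
three-model evidence of Ref.~\cite{MKM} by inequalities.

Section~\ref{sec:form} rewrites the structure and tidal equations in a form
suited to comparison. Section~\ref{sec:res} proves the bounds and applies them
to the distinguishability problem. Section~\ref{sec:con} concludes. We set
$G=c=1$.

\section{Formalism}\label{sec:form}

\subsection{Equation of state of the DM-admixed star}

By an EoS we mean a nondecreasing, right-continuous function $\epsilon(P)$ on
$P\ge0$ with $\epsilon(0)>0$, as for a surface of solid iron. It is locally
Lipschitz apart from finitely many jumps, which represent first-order
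transitions. Causality is assumed only where stated.

Fermions of mass $m_\chi=200$~GeV contribute the energy density
\begin{equation}
D=\frac{m_\chi k_F^3}{3\pi^2}
 =189.9\left(\frac{k_F}{0.06~{\rm GeV}}\right)^3{\rm MeV\,fm^{-3}} .
\label{eq:D}
\end{equation}
Their pressure is $Dk_F^2/5m_\chi^2<2\times10^{-8}D$ for $k_F\le0.06$~GeV. For
the couplings of Ref.~\cite{MKM}, the Higgs mean-field terms are of relative
order $10^{-12}$ or less. We drop both corrections. The admixed EoS
$\epsilon_\chi$ and the nucleonic EoS $\epsilon_N$ are then related by
\begin{equation}
\epsilon_\chi=\epsilon_N+D\quad(P\ge P_t),\qquad
\epsilon_\chi\ge\epsilon_N\quad(P<P_t).
\label{eq:model}
\end{equation}
We call the region $P\ge P_t$ the core. The case $P_t=0$ describes DM filling
the star. The case $P_t>0$ includes the construction of Refs.~\cite{MKM,MAK},
where the core is joined to an ordinary outer crust by
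$P=a_1+a_2\epsilon^{4/3}$. Indeed, $\epsilon^{4/3}$ is linear in $P$ on that
interval, and the DM raises only its upper end point.

\subsection{Hydrostatic configuration}

Let $V=4\pi r^3/3$, and let a dot denote $d/d\ln r$. Define
\begin{equation}
f=1-\frac{2m}{r},\qquad s=\frac{m+3PV}{r},\qquad g=\frac sf .
\end{equation}
The Tolman--Oppenheimer--Volkoff (TOV) equations are $dm=\epsilon\,dV$ and
$\dot P=-(\epsilon+P)g$. A star is a solution with a regular center and a
surface $P(R)=0$, at which $m=M$.

We label its shells by
\begin{equation}
\mu=m+PV ,
\end{equation}
which equals $M$ at the surface. Then
\begin{equation}
s=\frac{\mu+2PV}{r},\qquad f=1-\frac{2(\mu-PV)}{r},\qquad
g-1=\frac{3\mu/r-1}{f}.
\label{eq:sfg}
\end{equation}
We call a star \emph{admissible} if
\begin{equation}
\mu/r\le 9/25\quad\text{throughout the star.}
\label{eq:adm}
\end{equation}
For $P\ge0$ this gives $f\ge7/25$ and $g\le9/7$. Since
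$\dot\mu=V(\epsilon+P)(3-g)$, $\mu$ is then a valid coordinate.

Condition (\ref{eq:adm}) is mild. Circular light orbits occur at $g=1$, that
is at $\mu/r=1/3$, so a star without one is admissible. Another sufficient
condition involves only the central values:
\begin{equation}
\tfrac{4\pi}{3}(\epsilon_c+P_c)M^2\le(9/25)^3 .
\end{equation}
To see this, note that $(\mu/r)^3\le\frac{4\pi}{3}(\epsilon_c+P_c)\mu^2$, and
that $\mu$ decreases inward from $M$ as long as $\mu/r<3/7$. At $1.4\,M_\odot$
the condition allows $\epsilon_c+P_c$ up to $1.96~{\rm GeV\,fm^{-3}}$.

In terms of $\mu$ the TOV equations become
\begin{align}
\frac{dP}{d\mu}&=-\mathcal G,\qquad
\mathcal G(\mu,r,P)=\frac{g}{V(3-g)}=\frac{\mu/V+2P}{3r-7\mu+4PV},
\label{eq:P}\\
d\mu&=(\epsilon+P)\,dV+V\,dP .
\label{eq:V}
\end{align}
The function $\mathcal G$ does not involve the EoS. On the domain
(\ref{eq:adm}) it decreases with $r$ and obeys $0<\mathcal G\le3/(4V)$.

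Equation (\ref{eq:V}) is linear in $V$. For a reference EoS $\epsilon_0$ put
\begin{equation}
h(P)=\int^P\!\frac{dP'}{\epsilon_0(P')+P'},\qquad
\rho(P)=(\epsilon_0+P)\,e^{-h}.
\end{equation}
Both are nondecreasing, because $d\rho=e^{-h}d\epsilon_0$. In any star with EoS
$\epsilon_0+\Delta$, Eq.~(\ref{eq:V}) reads
\begin{equation}
d(e^hV)=\frac{d\mu-\Delta\,dV}{\rho}.
\label{eq:key}
\end{equation}
For a pressure profile $P(\mu)$ we therefore define
\begin{equation}
\cV_0[P](\mu)=e^{-h(P(\mu))}\int_0^\mu\frac{d\mu'}{\rho(P(\mu'))}.
\end{equation}
This is independent of the additive constant in $h$, and it decreases when the
profile $P$ increases. Stars with $\Delta=0$ satisfy $V=\cV_0[P]$. Stars with
$\Delta\ge0$ satisfy $V\le\cV_0[P]$.

\subsection{Tidal deformability}

Put $p=4\pi r^2P$, $\theta=m/(rs)$ and $W=4\pi r^2(\epsilon+P)/s$. The
logarithmic derivative $y=\dot H/H$ of the static quadrupolar metric
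perturbation obeys~\cite{Hinderer,PPL}
\begin{equation}
\dot y+y^2+(1+2g-gW)y+gW\Big(5+\frac{d\epsilon}{dP}\Big)
+\frac{4p-6}{f}-4g^2=0,\qquad y(0)=2 .
\label{eq:y}
\end{equation}
At a density jump, including the surface, $y-W$ is continuous~\cite{DN,PPL}.

We now eliminate the density from Eq.~(\ref{eq:y}). The idea goes back to
Clairaut's equation in Newtonian theory and to Hartle's first-order
system~\cite{Hartle}, neither of which contains $d\epsilon/dP$. The background
equations give
\begin{equation}
\begin{gathered}
\frac{\dot s}{s}=W(1-g)+1-2\theta,\qquad
\frac{\dot f}{f}=-2g(W-1),\qquad
\dot\theta=W-1-\theta\frac{\dot s}{s},\\
\frac{\dot W}{W}=2-g\Big(1+\frac{d\epsilon}{dP}\Big)-\frac{\dot s}{s},\qquad
\frac1f=1+2g\theta,\qquad \frac pf=g(1-\theta).
\end{gathered}
\label{eq:bg}
\end{equation}
For $z=y-W$, Eq.~(\ref{eq:y}) becomes
\begin{equation}
\dot z+z^2+(1+2g)z+W\big[(2-g)z+2+2\theta+6g\big]+\frac{4p-6}{f}-4g^2=0 .
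\end{equation}
Substituting $z=2(x-\theta-g)$ gives
\begin{equation}
\dot x=x\big[2g+4\theta-1-W(2-g)\big]+\frac2f-2x^2,\qquad x(0)=\frac12 .
\label{eq:x}
\end{equation}
In the variable $Y=xs^2/\sqrt f$ the remaining $W$ terms cancel:
\begin{equation}
\dot Y=F\equiv(1+g)Y+\alpha-\beta Y^2,\qquad
\alpha=\frac{2s^2}{f^{3/2}},\qquad \beta=\frac{2\sqrt f}{s^2}.
\label{eq:Y}
\end{equation}
By Eq.~(\ref{eq:sfg}), $F$ depends only on $(r,\mu,P,Y)$. The function $Y$ is
continuous and vanishes as $r^4$ at the center. It stays positive because
$\alpha>0$, and finite because $F\le(1+g)Y+\alpha$.

Outside the star, write $C=M/r$. The exterior solution~\cite{Hinderer} is
\begin{equation}
H\propto r(r-2M)\big[1+3\Lambda C^5J(C)\big],\qquad
J(C)=5\int_0^1\frac{t^4\,dt}{(1-2Ct)^3}.
\end{equation}
There $y=2x-2-2g$, so at any exterior radius
\begin{equation}
\Lambda=L(C,x)\equiv\frac{\eta}{3C^5\,[\,5(1-2C)^{-3}-\eta J(C)\,]},\qquad
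\eta=\frac{4(1-C)}{1-2C}-2x .
\label{eq:L}
\end{equation}
The bracket in Eq.~(\ref{eq:L}) vanishes only for a purely decaying $H$, for
which $y\to-3$ at infinity. This is impossible for $x>0$, because $x$ then
stays positive and $y>-2-2g$. The bracket is thus positive for all $x>0$, and
$L$ is strictly decreasing in $x$ on that range.

\section{Results}\label{sec:res}

\subsection{Comparison of stellar profiles and tidal responses}

An EoS may have several stars of the same mass. We call an admissible star
\emph{principal} if it has the largest $V(\mu)$ and the smallest $P(\mu)$, at
every $\mu$, among all admissible stars with its EoS and mass. In particular it
has the lowest central pressure. Above the white-dwarf maximum of cold catalyzed
matter, about $1\,M_\odot$~\cite{BPS}, this is the ordinary NS. If there are
twin stars, it is the larger twin.

\begin{lemma}\label{lem:1}
Let $S_1$ be an admissible star of mass $M_1$, and let $M_0\le M_1$. Suppose
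that $V_1\le\cV_0[P_1]$ on $(0,M_0]$. Then $\epsilon_0$ has a principal star
$S_0$ of mass $M_0$, and
\begin{equation}
V_1\le V_0,\qquad P_1\ge P_0\qquad\text{on }(0,M_0].
\label{eq:order}
\end{equation}
\end{lemma}

\begin{proof}
We use the method of monotone iteration~\cite{Sattinger}. Start from
$V^{(0)}=\cV_0[0]=\mu/\epsilon_0(0)$, which is at least $V_1$. Given
$V^{(k)}\ge V_1$, let $P^{(k)}$ solve Eq.~(\ref{eq:P}) with volume profile
$V^{(k)}$ and $P^{(k)}(M_0)=0$. Then set $V^{(k+1)}=\cV_0[P^{(k)}]$.

Since $\mathcal G$ decreases with $r$, a larger volume profile gives a smaller
pressure profile. Hence $0\le P^{(k)}\le P_1$, and so
$V^{(k+1)}\ge\cV_0[P_1]\ge V_1$. All iterates therefore satisfy
(\ref{eq:adm}). Also $V^{(1)}\le V^{(0)}$, so by induction $V^{(k)}$ decreases
and $P^{(k)}$ increases with $k$. Their limits $V_0$ and $P_0$ obey
(\ref{eq:order}).

The bound $\mathcal G\le3/(4V_1)$ allows dominated convergence in
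$P^{(k)}(\mu)=\int_\mu^{M_0}\mathcal G\,d\mu'$. Thus $P_0$ solves
Eq.~(\ref{eq:P}) and is strictly decreasing. It meets each jump of $\rho$ at
most once, so dominated convergence also gives $V_0=\cV_0[P_0]$.
Differentiating, we find
$(\epsilon_0+P_0)\,dV_0/d\mu=3/(3-g)>0$. With $m=\mu-P_0V_0$, the TOV equations
follow. The center is regular because $P_0$ is bounded and $V_0\to0$ as
$\mu\to0$.

The iteration depends only on $\epsilon_0$ and $M_0$. Any admissible
$\epsilon_0$ star of mass $M_0$ can play the role of $S_1$, so $S_0$ is
principal.
\end{proof}

\begin{lemma}\label{lem:2}
Let $S_1$ be admissible, and let $S_0$ be an admissible star of mass
$M_0\le M_1$ satisfying (\ref{eq:order}). Then $Y_1(r)\ge Y_0(r)$ for all $r$.
The inequality is strict at large $r$ unless the stars coincide.
\end{lemma}

\begin{proof}
We first establish two signs for $F$ at fixed $r$ and $Y>0$, on the domain
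$P\ge0$, $0<\mu/r\le9/25$. By Eq.~(\ref{eq:sfg}), the operator
$(rs/2V)\,\partial_P$ sends $(\ln s,\ln f,\ln g)$ to $(1,\,g,\,1-g)$. The
operator $\frac13rs(3-g)(\partial_\mu-\mathcal G\partial_P)$ sends them to
$(1-g,\,-2g,\,1+g)$. Therefore
\begin{align}
\frac{rs}{2V}\,F_P
&=g(1-g)Y+\Big(2-\frac{3g}{2}\Big)\alpha+\Big(2-\frac g2\Big)\beta Y^2,
\label{eq:FP}\\
\frac{rs(3-g)}{3}\,(F_\mu-\mathcal GF_P)
&=g(1+g)Y+(2+g)\alpha+(2-g)\beta Y^2 .
\label{eq:Fmu}
\end{align}
Expression (\ref{eq:Fmu}) is positive, and so is (\ref{eq:FP}) for $g\le1$.
For $1<g\le9/7$, use $\alpha\beta=4/f$ and the arithmetic--geometric mean
inequality. The last two terms of (\ref{eq:FP}) then sum to at least
$2\sqrt{19}\,Y/(7\sqrt f)$. The first term has magnitude at most $18Y/(175f)$,
which is smaller because $f\ge7/25$. Hence $F_P>0$ and
$F_\mu>\mathcal GF_P>0$ on the whole domain.

Now fix $r$, and let $\mu_i(r)$ be the value of $\mu$ in star $i$ at that
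radius, with $\mu_i=M_i$ outside it. By (\ref{eq:order}),
$\mu_0(r)\le\mu_1(r)\le9r/25$. Move $\mu$ from $\mu_0(r)$ to $\mu_1(r)$ along
the curve $P=P_0(\mu)$, with $P_0=0$ for $\mu>M_0$. While $\mu<M_0$, the radius
$r_0(\mu)$ of that shell in $S_0$ is at least $r$. Therefore
\begin{equation}
\frac{dF}{d\mu}=F_\mu-\mathcal G(\mu,r_0(\mu),P_0)\,F_P
\ \ge\ F_\mu-\mathcal G(\mu,r,P_0)\,F_P>0 .
\end{equation}
For $\mu>M_0$ the derivative is $F_\mu>0$. Finally raise $P$ from $P_0(\mu_1)$
to $P_1(\mu_1)$, which cannot lower $F$. We conclude that
$F_1(r,Y)\ge F_0(r,Y)$, strictly wherever $\mu_1(r)>\mu_0(r)$.

The difference $\delta=Y_1-Y_0$ obeys
\begin{equation}
\dot\delta+\big[\beta_0(Y_0+Y_1)-1-g_0\big]\delta
=F_1(r,Y_1)-F_0(r,Y_1)\ge0 .
\end{equation}
At the center $\beta_0Y_0\to1$, $g_0\to0$, and $\beta_0Y_1$ has a positive
limit. The integrating factor and $\delta$ therefore both vanish there, and
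integration gives $\delta\ge0$. If the stars differ, then $\mu_1>\mu_0$ on some
interval of $r$, and $\delta>0$ beyond it.
\end{proof}

\begin{theorem}[Ordering]\label{th:1}
Let $S_1$ be an admissible star of mass $M$ with EoS $\epsilon_1$. Suppose that
$\epsilon_1\ge\epsilon_0$ below its central pressure. Then $\epsilon_0$ has a
principal star $S_0$ of mass $M$, the ordering (\ref{eq:order}) holds, and
\begin{equation}
R_1\le R_0,\qquad \Lambda_1\le\Lambda_0 .
\end{equation}
The last inequality is strict unless the stars coincide. If $S_0$ is known to
exist, it suffices that $\epsilon_1\ge\epsilon_0$ below the central pressure of
$S_0$.
\end{theorem}

\begin{proof}
Equation (\ref{eq:key}) gives $V_1\le\cV_0[P_1]$, so both lemmas apply. Outside
both stars $s$ and $f$ agree, so $x_1\ge x_0$. Equation (\ref{eq:L}) then
orders the deformabilities.

For the last statement, let $\epsilon_c$ be the central density of $S_0$ and
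put $\epsilon_0'=\min(\epsilon_0,\epsilon_c)$. Then $\epsilon_1\ge\epsilon_0'$
at all pressures. Since $S_0$ is an $\epsilon_0'$ star, the principal
$\epsilon_0'$ star has no higher central pressure. It is therefore an
$\epsilon_0$ star, and must be $S_0$.
\end{proof}

Apply this to Eq.~(\ref{eq:model}). For every nucleonic EoS, DM strictly lowers
$\Lambda$ at every mass at which the star has a core. It cannot raise the
radius or the largest admissible mass. No stability assumption on the admixed
star is needed.

\subsection{Size of the DM imprint}

Let $S_\chi$ be an admissible admixed star of mass $M$. Let $S_N$ be the
principal nucleonic star of the same mass, with central pressure above $P_t$.
A subscript $t$ marks values at the edge of the core. Define
\begin{equation}
\widehat V_N=\frac{4\pi}{3}\widehat R_N^3
=V_{t,N}+\frac{M-\mu_{t,N}}{\epsilon_N(P_t)+P_t}.
\end{equation}
This is the volume of $S_N$ with its crust packed to the density at the base of
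the crust. Since $dV\ge d\mu/(\epsilon+P)$, we have $\widehat R_N\le R_N$, with
equality for $P_t=0$.

\begin{theorem}[Mean density]\label{th:2}
The admixed core satisfies $M/V_{t,\chi}\ge M/\widehat V_N+D$. Equivalently,
\begin{equation}
R_{t,\chi}\le R_*\equiv
\widehat R_N\left(1+\frac{4\pi D\widehat R_N^3}{3M}\right)^{-1/3}.
\label{eq:Rstar}
\end{equation}
Equality holds for $P_t=0$ and constant $\epsilon_N$.
\end{theorem}

\begin{proof}
Take $\epsilon_0=\epsilon_N$ and normalize $h(P_t)=0$. For $P\ge P_t$,
monotonicity of $\epsilon_N$ gives
$h\ge\ln[(\epsilon_N+P)/(\epsilon_N+P_t)]$, so that $\rho\le\epsilon_N+P_t$.

In the admixed core, Theorem~\ref{th:1} gives $P_\chi\ge\max(P_N,P_t)$.
Integrating Eq.~(\ref{eq:key}) over the core,
\begin{equation}
V_{t,\chi}+D\int_{\rm core}\frac{dV}{\rho}
=\int_0^{\mu_{t,\chi}}\frac{d\mu}{\rho(P_\chi)}
\le\int_0^M\frac{d\mu}{\rho(\max(P_N,P_t))}=\widehat V_N .
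\end{equation}
Moreover $\int_{\rm core}\rho\,dV\le\mu_{t,\chi}-DV_{t,\chi}\le M-DV_{t,\chi}$.
The Cauchy--Schwarz inequality then gives
$\int_{\rm core}dV/\rho\ge V_{t,\chi}^2/(M-DV_{t,\chi})$. Hence
$MV_{t,\chi}/(M-DV_{t,\chi})\le\widehat V_N$, which is the claim. For constant
$\epsilon_N$ and $P_t=0$, the two stars have uniform densities $\epsilon_N$ and
$\epsilon_N+D$.
\end{proof}

As a check, Ref.~\cite{MAK} lists DM-free radii $R_{1.4}=12.715$ and
$12.694$~km for the DDB and GDFM functionals. Using $\widehat R_N\le R_N$, we
obtain $R_*\le10.02$ and $10.01$~km at $k_F=0.06$~GeV. The admixed radii
computed there are $9.24$ and $9.32$~km.

We next turn Eq.~(\ref{eq:Rstar}) into a ceiling on $\Lambda$. Define
\begin{equation}
\Lambda_*(C)=L\Big(C,\ \frac12+\frac{6C}{7(1-2C)}\Big)
=\frac{1}{3C^5}\left[\frac{35}{(1-2C)^2(21-26C)}-J(C)\right]^{-1}.
\label{eq:Lstar}
\end{equation}

\begin{theorem}[Tidal ceiling]\label{th:3}
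(a) An admissible star of mass $M$ and radius at most $R_*$ is no more
deformable than the uniform star of mass $M$ and radius $R_*$, and
\begin{equation}
\Lambda\le\Lambda_*(M/R_*).
\label{eq:ceil}
\end{equation}
(b) More generally, let an admissible star of mass $M$ and radius $R$ have a
core of radius $R_t\le R_*$ and mass $m_t\ge M_t>0$. Take $R_o\ge\max(R,R_*)$,
and define $x_-$ by $L(M_t/R_o,x_-)=\Lambda_*(M_t/R_*)$. Then
\begin{equation}
\Lambda\le L\left(\frac{M}{R_o},\
x_-\,\frac{M_t^2}{M^2}\sqrt{\frac{R_o-2M}{R_o-2M_t}}\right).
\label{eq:ceil2}
\end{equation}
\end{theorem}

\begin{proof}
Take the constant EoS $\epsilon_0=3M_t/4\pi R_*^3$, for which
$\cV_0[P]=\mu/(\epsilon_0+P)$. The range $\mu\le M_t$ lies inside the core. The
density decreases outward, so $m/V\ge m_t/V_t\ge\epsilon_0$ there. This is
precisely the condition $V\le\cV_0[P]$. Lemmas~\ref{lem:1} and \ref{lem:2} give
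$Y\ge Y_U$, where $U$ is the uniform star of mass $M_t$ and radius $R_*$. For
$M_t=M$ this proves the first claim in (a).

Inside $U$ we have $W=1+2\theta$. Put $\gamma=g\theta\le g$ and
$\xi=x-\frac12$. Equations (\ref{eq:bg}) and (\ref{eq:x}) become
\begin{equation}
\dot g=g(2+2\gamma-g),\qquad \dot\gamma=2\gamma(1+2\gamma),\qquad
\dot\xi=\Xi(\xi)\equiv\tfrac32g+5\gamma-5\xi+(3g+2\gamma)\xi-2\xi^2 .
\label{eq:unif}
\end{equation}
The trial function $\xi_*=(3g+9\gamma)/14$ satisfies
\begin{equation}
\Xi(\xi_*)-\dot\xi_*=\frac\gamma2+\frac{75g^2+135g\gamma-207\gamma^2}{98}>0 .
\end{equation}
The difference $\xi-\xi_*$ thus obeys a linear equation with a positive source.
It vanishes at the center, where the integrating factor behaves as $r^5$. Hence
$\xi\ge\xi_*$.

At the surface of $U$, $\gamma=g=C/(1-2C)$ with $C=M_t/R_*$. This gives
$\Lambda_U\le\Lambda_*(M_t/R_*)$ and completes (a). It also gives
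$x_U(R_o)\ge x_-$. Here $x_->0$, since $x_-$ belongs to an exterior solution
that is positive at $R_*$. Inserting $Y=xs^2/\sqrt f$ in
$Y(R_o)\ge Y_U(R_o)$ and using Eq.~(\ref{eq:L}) proves (b).
\end{proof}

Equation (\ref{eq:unif}) also checks the reduction in Sec.~\ref{sec:form}. To
first order it gives $\xi=13C/14$ at the surface. Equation (\ref{eq:L}) then
yields $\Lambda_UC^5=\frac12-\frac{20}{7}C+O(C^2)$, the known expansion for
uniform stars~\cite{Chan}.

The crust enters part (b) only through $P_t$ and
$h_t=\int_0^{P_t}dP/(\epsilon_N+P)$. The TOV equations give
$m\,dm\le-4\pi r^4dP$. In the crust they also give $g\ge M_t/(r-2M_t)$, while
$\int g\,d\ln r\le h_t$ because $\epsilon_\chi\ge\epsilon_N$. Integrating
across the crust,
\begin{equation}
m_t^2\ge M^2-8\pi R_\chi^4P_t,\qquad
1-\frac{2M_t}{R_\chi}\le e^{2h_t}\Big(1-\frac{2M_t}{R_*}\Big).
\label{eq:crust}
\end{equation}
Starting from $R_\chi\le R_N$, these two inequalities can be applied in turn to
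obtain valid values of $M_t$ and $R_o$.

Theorems~\ref{th:2} and \ref{th:3} need only a nucleonic radius. If the DM-free
curve $\Lambda_N(M)$ is available, a second bound follows from the scaling
symmetry of the TOV equations, familiar from bag-model stars~\cite{Witten}.

\begin{theorem}[Mass rescaling]\label{th:4}
Let $\epsilon_N$ be causal, $dP/d\epsilon_N\le1$, and let $P_t=0$. Suppose that
the principal nucleonic star of mass $aM$ has central values $(\epsilon_c,P_c)$
with $1\le a^2\le1+D/(\epsilon_c-P_c)$. Then every admissible admixed star of
mass $M$ satisfies
\begin{equation}
\Lambda_\chi(M)\le\Lambda_N(aM),\qquad R_\chi(M)\le R_N(aM)/a .
\label{eq:scale}
\end{equation}
For $\epsilon_N=P+{\rm const}$ and the largest allowed $a$, the principal
admixed star attains both bounds. In addition, an admissible admixed star with
total central values $(\epsilon_c',P_c')$ has
\begin{equation}
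M\le M_{\max,N}\sqrt{1-D/(\epsilon_c'-P_c')} .
\label{eq:Mmax}
\end{equation}
\end{theorem}

\begin{proof}
The EoS $\epsilon_a(P)=a^2\epsilon_N(P/a^2)$ has the same stars as
$\epsilon_N$, with masses and lengths divided by $a$. This rescaling preserves
$\Lambda$ and admissibility. By causality, $B(P)=\epsilon_N(P)-P$ is positive
and nondecreasing. Therefore
\begin{equation}
\epsilon_a(P)-\epsilon_N(P)=a^2B(P/a^2)-B(P)\le(a^2-1)\,B(P/a^2).
\end{equation}
For $P<a^2P_c$ the right side is at most $D$. So $\epsilon_\chi\ge\epsilon_a$
below the central pressure of the rescaled star, and Theorem~\ref{th:1} gives
Eq.~(\ref{eq:scale}). For constant $B$ and $a^2=1+D/B$, the two EoSs are
identical.

For Eq.~(\ref{eq:Mmax}), choose instead $a^2=1+D/(\epsilon_c'-D-P_c')$. Then
$\epsilon_\chi\ge\epsilon_a$ below $P_c'$. By Theorem~\ref{th:1}, $\epsilon_N$
has a star of mass $aM$.
\end{proof}

For $P_t>0$ the same proof applies after one change. At pressures
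$P<P_t/a^2$, replace $\epsilon_N(P)$ by
$\min\{\epsilon_N(P),a^{-2}\epsilon_N(a^2P)\}$. The nucleonic quantities in the
theorem then refer to the same core matter with this lighter crust.

For example, take $k_F=0.06$~GeV and
$\epsilon_c-P_c\le500~{\rm MeV\,fm^{-3}}$. An admixed $1.4\,M_\odot$ star is
then no more deformable than the nucleonic $1.64\,M_\odot$ star. With the
empirical trend $\Lambda_N\propto M^{-6}$~\cite{De}, which is not part of the
theorem, this corresponds to a reduction of about $60\%$ or more.

\subsection{Separating the DM imprint from the nucleonic uncertainty}

Table~\ref{tab:1} evaluates the ceilings at $1.4\,M_\odot$ and
$k_F=0.06$~GeV. Reference~\cite{MKM} places the $2\sigma$ lower edge of the
nucleonic posterior at $\Lambda_{1.4}\sim320$. Every nucleonic EoS with
$\widehat R_N\le12.5$~km is moved below that edge, under either treatment of
the crust. This includes every EoS with $R_{1.4}\le12.5$~km, whatever its
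functional form, sound speed or phase structure.

\begin{table}[h]
\caption{Upper bounds for admissible admixed stars with
$M=1.4\,M_\odot=2.0673$~km and $k_F=0.06$~GeV. Each row holds for all nucleonic
EoSs with $\widehat R_N$ at or below the listed value. The last three columns
assume $P_t\le0.2~{\rm MeV\,fm^{-3}}$, $h_t\le0.025$ and $R_N\le14$~km. These
crust limits are meant to cover matching near $0.04~{\rm fm^{-3}}$. Entries are
hand evaluations of Eqs.~(\ref{eq:Rstar}) and
(\ref{eq:Lstar})--(\ref{eq:crust}), rounded in the safe direction.}
\label{tab:1}
\begin{tabular}{cccccc}
\toprule
 & & DM throughout & \multicolumn{3}{c}{DM-free crust}\\
$\widehat R_N$ [km] & $R_*$ [km] & $\Lambda_{1.4}\le$ &
$M_t$ [km] & $R_o$ [km] & $\Lambda_{1.4}\le$\\
\midrule
12.0 & 9.73  & 260 & 2.0478 & 10.47 & 271\\
12.5 & 9.93  & 300 & 2.0458 & 10.73 & 314\\
13.0 & 10.13 & 342 & 2.0438 & 10.97 & 359\\
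\bottomrule
\end{tabular}
\end{table}

Separation can also be decided without a statistical width. Let the nucleonic
candidates be all EoSs between two given ones,
$\epsilon_-\le\epsilon_N\le\epsilon_+$, with a common $P_t$. Suppose that
$\epsilon_+$ has an admissible star of mass $M$. Write $\Lambda[\epsilon]$ for
the deformability of the principal star of mass $M$, and $\Theta$ for the unit
step function. Theorem~\ref{th:1} gives
\begin{equation}
\Lambda[\epsilon_+]\le\Lambda[\epsilon_N]\le\Lambda[\epsilon_-],\qquad
\Lambda_\chi\le\Lambda[\epsilon_-+D\,\Theta(P-P_t)] .
\end{equation}
Each bound is attained within its class. Hence all admissible admixed stars lie
below all principal nucleonic stars in $\Lambda$ \emph{if and only if}
\begin{equation}
\Lambda[\epsilon_-+D\,\Theta(P-P_t)]<\Lambda[\epsilon_+].
\label{eq:test}
\end{equation}
If the star on the left does not exist, no EoS in the band has an admissible
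admixed star of mass $M$. Two stellar models thus settle the question for the
whole band.

A sufficient condition can be read directly from the band. Suppose that its
edges agree below $P_t$ and that the $\epsilon_+$ star has a core. Let $\Omega$
be the supremum of $\epsilon_+-\epsilon_-$ below the central pressure of that
star. By the last part of Theorem~\ref{th:1}, Eq.~(\ref{eq:test}) holds
whenever $D>\Omega$, that is, for
\begin{equation}
k_F>0.06~{\rm GeV}\left(\frac{\Omega}{189.9~{\rm MeV\,fm^{-3}}}\right)^{1/3}.
\end{equation}

These results have three limitations. First, a bound valid for all EoSs is
weaker than a direct integration for one of them. The functionals of
Ref.~\cite{MKM} give $\Lambda_{1.4}=67$--$109$, well under the ceilings in
Table~\ref{tab:1}, and we do not claim an $8\sigma$ shift for every EoS.
Second, we adopt the constant-$k_F$ prescription as it stands, and do not
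address whether capture and diffusion can produce it. Third, a low $\Lambda$ at
one mass does not identify DM, since Theorem~\ref{th:1} applies to any
softening. The mass dependence does differ. Hyperons or quarks leave unchanged
every star whose central pressure is below their onset, whereas
Eq.~(\ref{eq:model}) lowers $\Lambda$ for every star with a core.

\section{Conclusions}\label{sec:con}

We have derived the tidal imprint of heavy Higgs-portal DM at fixed Fermi
momentum without choosing a nucleonic model. For stars obeying the compactness
condition (\ref{eq:adm}), the findings are these.

(i) At fixed mass, DM strictly lowers $\Lambda$ and cannot raise the radius.
This holds for every nucleonic EoS, with or without DM in the crust.

(ii) DM that fills the star raises its mean density by at least
$D=m_\chi k_F^3/3\pi^2$. The constant is optimal, and Eq.~(\ref{eq:Rstar})
extends the bound to the core of a star with a DM-free crust.

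(iii) The uniform star is the most deformable star of given mass and radius.
Together with (ii), this gives explicit ceilings on $\Lambda_\chi$. For causal
matter, the DM-free curve gives the further sharp bound
$\Lambda_\chi(M)\le\Lambda_N(aM)$.

(iv) At $k_F=0.06$~GeV, every nucleonic EoS with $R_{1.4}\le12.5$~km and a
crust within the limits of Table~\ref{tab:1} is driven below the reported
$2\sigma$ nucleonic floor. For a band of EoSs, complete separation is
equivalent to the two-star test (\ref{eq:test}).

\section*{Data Availability Statement}
No data were generated and no numerical stellar models were computed.

\end{document}
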